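# A short proof of the Bessenrodt–Holm formula for weighted Cartan determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessenrodt and Holm expressed the weighted Cartan determinant of a locally gentle quiver as a product over oriented cycles. We give a one-page proof of their full theorem, based on the identity $\det(1+UV)=\det(1+VU)$. It needs no induction on quivers, no duality and no exceptional cases. The main step holds for every quiver with quadratic monomial relations.

## 1. The theorem

Let $Q$ be a finite quiver with vertex set $Q_0$, arrow set $Q_1$, and source and target maps $s,t$. Loops and multiple arrows are allowed. Paths are written from left to right.

Let $K$ be a field, and let $I\subseteq KQ$ be an ideal generated by paths of length two. A path $p=a_1\cdots a_l$ is nonzero in $KQ/I$ exactly when $a_ka_{k+1}\notin I$ for all $k<l$. We do not assume that $KQ/I$ is finite-dimensional.

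Attach commuting indeterminates $x_a$ to the arrows. The path $p$ has length $l(p)=l$ and weight $w(p)=x_{a_1}\cdots x_{a_l}$. Trivial paths have weight $1$. The *weighted Cartan matrix* is the $Q_0\times Q_0$ matrix $C$ over $\mathbb Z[[x_a:a\in Q_1]]$ with entries
$$
C_{ij}=\sum_{\substack{p\text{ a path from }i\text{ to }j\\ p\notin I}} w(p).
$$

The pair $(Q,I)$ is *locally gentle* if at most two arrows start and at most two arrows end at each vertex, and the following holds.

> **(G)** Among the length-two paths not in $I$, each arrow occurs at most once as the first arrow and at most once as the second. The same is true among the length-two paths in $I$.

A *minimal cycle* is a closed path $a_1\cdots a_l$, with $l\ge1$, whose arrows are pairwise distinct. It is taken up to rotation and may repeat vertices. Reading indices modulo $l$, we define:

- $\mathcal{ZC}$, the set of minimal cycles *with full relations*, meaning $a_ka_{k+1}\in I$ for all $k$;
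- $\mathcal{IC}$, the set of minimal cycles *with no relations*, meaning $a_ka_{k+1}\notin I$ for all $k$.

**Theorem** (Bessenrodt–Holm [3, Main Theorem]). *For every locally gentle quiver $(Q,I)$,*
$$
\det C=\frac{\prod_{c\in\mathcal{ZC}}\bigl(1-(-1)^{l(c)}w(c)\bigr)}{\prod_{c\in\mathcal{IC}}\bigl(1-w(c)\bigr)} .
$$

## 2. Previous work and what is new

For finite-dimensional gentle algebras, the formula is due to Holm [7] when all $x_a=1$, and to Bessenrodt and Holm [2] when all $x_a=q$. The only earlier proof of the full theorem that I know is the original one in [3]. In the numbering of the arXiv version, it has four parts:

1. a duality theorem for Cartan matrices (Proposition 3.1);
2. an inductive normal form in the finite-dimensional case, which builds on reductions from [2] (Proposition 4.1);
3. a surgery on quivers that removes cycles with full relations (Proposition 4.2);
4. a separate computation for "critical" quivers, to which the surgery does not apply (Proposition 4.4).

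There are related results by other methods. Igusa [8] connects graded Cartan determinants with the Euler characteristic of relative cyclic homology. Jiménez González and Mróz [10] describe the symmetrized Cartan matrix of a gentle algebra through the incidence matrix of a ribbon graph. Gnedin [6] uses such incidence matrices for gentle orders. These last two descriptions concern unweighted integer matrices.

**What is new** is the proof in Section 3. It replaces all four parts above by a direct computation with two matrices $P$ and $R$ indexed by the *arrows*, which record the nonzero products and the relations. We show that
$$
\det C=\frac{\det(1+R)}{\det(1-P)}
$$
without any gentleness assumption. Condition (G) says that $P$ and $R$ are weighted partial permutation matrices, so both determinants can be read off from their cycles.

The tools are classical. Counting paths by powers of a matrix is the transfer-matrix method [11, §4.7]. The use of source and target matrices to pass between a determinant on vertices and a determinant on edges is borrowed from proofs of the Ihara–Bass formula for graph zeta functions [1]; see also [5, 9]. The directed graphs underlying $P$ and $R$ are known as the Ufnarovskij graph [12] and the relation quiver (see [4]). No result from these sources is assumed.

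## 3. The proof

We write $1$ for identity matrices. The bracket $[\,\cdot\,]$ is $1$ if the enclosed condition holds and $0$ otherwise. For $i,j\in Q_0$ and $a,b\in Q_1$, define
$$
\begin{aligned}
S_{ib}&=x_b\,[\,s(b)=i\,], &\qquad P_{ab}&=x_b\,[\,t(a)=s(b),\ ab\notin I\,],\\
T_{aj}&=[\,t(a)=j\,], & R_{ab}&=x_b\,[\,t(a)=s(b),\ ab\in I\,].
\end{aligned}
$$

**Step 1: from vertices to arrows.** Since $(TS)_{ab}=x_b\,[\,t(a)=s(b)\,]$, we have
$$
TS=P+R. \tag{1}
$$
For $l\ge1$, the entry
$$
(SP^{l-1}T)_{ij}=\sum_{a_1,\dots,a_l\in Q_1}S_{ia_1}P_{a_1a_2}\cdots P_{a_{l-1}a_l}T_{a_lj}
$$
is the total weight of the nonzero paths of length $l$ from $i$ to $j$. The entries of $P$ have no constant term, so $\sum_{k\ge 0}P^k=(1-P)^{-1}$ as formal power series. Summing over $l$ and adding the trivial paths gives
$$
C=1+S(1-P)^{-1}T. \tag{2}
$$

For an $m\times n$ matrix $U$ and an $n\times m$ matrix $V$ over a commutative ring, Sylvester's identity states that $\det(1+UV)=\det(1+VU)$. It follows by taking determinants in
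$$
\begin{pmatrix}1+UV&U\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-V&1\end{pmatrix}
=\begin{pmatrix}1&0\\-V&1\end{pmatrix}\begin{pmatrix}1&U\\0&1+VU\end{pmatrix}. \tag{3}
$$
Apply it to (2) with $U=S$ and $V=(1-P)^{-1}T$, and then use (1):
$$
\det C=\det\bigl(1+(1-P)^{-1}TS\bigr)=\frac{\det(1-P+TS)}{\det(1-P)}=\frac{\det(1+R)}{\det(1-P)}. \tag{4}
$$

**Step 2: reading off the cycles.** Let $N$ be $P$ or $-R$. Form the directed graph on the set $Q_1$ with an edge $a\to b$ whenever $N_{ab}\neq0$. By (G), all in-degrees and out-degrees are at most one. The graph is therefore a disjoint union of directed paths (possibly single points) and directed cycles (possibly loops).

Ordering $Q_1$ along these components makes $1-N$ block diagonal. The block of a path is unitriangular, so it has determinant $1$. The block of a cycle whose edges carry the entries $n_1,\dots,n_l$ of $N$ has determinant
$$
1+(-1)^{l-1}(-n_1)\cdots(-n_l)=1-n_1\cdots n_l .
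$$
This is immediate for $l=1$. For $l\ge2$, only the identity permutation and the cycle itself contribute to the Leibniz expansion.

For $N=P$, the cycles of the graph are by definition the elements $c\in\mathcal{IC}$, and $n_1\cdots n_l=w(c)$. For $N=-R$, they are the elements $c\in\mathcal{ZC}$, and $n_1\cdots n_l=(-1)^{l(c)}w(c)$. Hence
$$
\det(1-P)=\prod_{c\in\mathcal{IC}}\bigl(1-w(c)\bigr),\qquad
\det(1+R)=\prod_{c\in\mathcal{ZC}}\bigl(1-(-1)^{l(c)}w(c)\bigr).
$$
Substituting into (4) proves the theorem. $\qquad\blacksquare$

## 4. An example and a by-product

Nothing in this section is needed for the proof.

**Example.** Take arrows $\alpha,\beta\colon1\to2$ and $\gamma,\delta\colon 2\to1$, with $I=(\alpha\delta,\delta\beta,\beta\gamma,\gamma\alpha)$. This is one of the critical quivers that require separate treatment in [3]. The graphs of $R$ and $P$ are, respectively,
$$
\alpha\to\delta\to\beta\to\gamma\to\alpha
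\qquad\text{and}\qquad
\alpha\to\gamma\to\beta\to\delta\to\alpha .
$$
Both $\det(1+R)$ and $\det(1-P)$ equal $1-x_\alpha x_\beta x_\gamma x_\delta$, so $\det C=1$.

The proof also determines the cokernel of $C$. Put
$$
\Lambda=\mathbb Z[x_a:a\in Q_1]\bigl[\det(1-P)^{-1}\bigr].
$$
By (2), the entries of $C$ lie in $\Lambda$. For an $n\times n$ matrix $M$ over $\Lambda$, let $\operatorname{coker}M$ be the quotient of $\Lambda^n$ by the span of the rows of $M$.

**Proposition.** *Let $Q$ be any finite quiver, and let $I$ be any ideal generated by paths of length two. Then (4) holds, and $\operatorname{coker}C\cong\operatorname{coker}(1+R)$. If $(Q,I)$ satisfies (G), then*
$$
\operatorname{coker}C\cong\bigoplus_{c\in\mathcal{ZC}}\Lambda\big/\bigl(1-(-1)^{l(c)}w(c)\bigr).
$$

*Proof.* Step 1 did not use gentleness, so (4) holds. With $U$ and $V$ as chosen there, $1+UV=C$ and $1+VU=(1-P)^{-1}(1+R)$. By (3), the two upper block triangular matrices in that identity are conjugate over $\Lambda$. In each of them, the block $U$ can be cleared using the diagonal identity block. Thus $1+UV$ and $1+VU$ have isomorphic cokernels. Since $1-P$ is invertible over $\Lambda$, we get $\operatorname{coker}C\cong\operatorname{coker}(1+R)$.

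Now assume (G). The module $\operatorname{coker}(1+R)$ has a generator $e_a$ and one relation for each arrow $a$. The relation is $e_a=-x_be_b$ if $a$ has a successor $b$ in the graph of $R$, and $e_a=0$ otherwise. On a path component, all generators vanish. On a cycle $c$, successive elimination leaves one generator $e$ with the single relation $e=(-1)^{l(c)}w(c)\,e$. $\qquad\blacksquare$

For finite-dimensional gentle algebras, this description of the cokernel also follows from the normal form in [3, Proposition 4.1].

## References

1. H. Bass, *The Ihara–Selberg zeta function of a tree lattice*, Internat. J. Math. 3 (1992), 717–797.
2. C. Bessenrodt and T. Holm, *$q$-Cartan matrices and combinatorial invariants of derived categories for skewed-gentle algebras*, Pacific J. Math. 229 (2007), 25–47; arXiv:math/0504547.
3. C. Bessenrodt and T. Holm, *Weighted locally gentle quivers and Cartan matrices*, J. Pure Appl. Algebra 212 (2008), 204–221; arXiv:math/0511610.
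4. X.-W. Chen, *The singularity category of a quadratic monomial algebra*, arXiv:1502.02094.
5. D. Foata and D. Zeilberger, *A combinatorial proof of Bass's evaluations of the Ihara–Selberg zeta function for graphs*, Trans. Amer. Math. Soc. 351 (1999), 2257–2274; arXiv:math/9806037.
6. W. Gnedin, *Derived invariants of gentle orders*, arXiv:2502.14852.
7. T. Holm, *Cartan determinants for gentle algebras*, Arch. Math. (Basel) 85 (2005), 233–239.
8. K. Igusa, *Cyclic homology and the determinant of the Cartan matrix*, J. Pure Appl. Algebra 83 (1992), 101–119.
9. A. Ishikawa and H. Morita, *On the Ihara expression for the generalized weighted zeta function*, arXiv:2210.13262.
10. J. A. Jiménez González and A. Mróz, *A graph theoretic model for the derived categories of gentle algebras and their homological bilinear forms*, arXiv:2407.04817.
11. R. P. Stanley, *Enumerative Combinatorics*, Vol. 1, 2nd ed., Cambridge University Press, 2012.
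12. V. A. Ufnarovskij, *A growth criterion for graphs and algebras defined by words*, Math. Notes 31 (1982), 238–241.
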